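# Splitting associativity, cocycles and Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte du théorème de Loday selon lequel certaines algèbres libres à produit associatif scindé sont des algèbres de Hopf. Une seule identité de cocycle, vérifiée par les opérations comme par les relations, remplace l'examen des cas.

**Abstract.** We give a short proof of Loday's theorem that certain free algebras with a split associative product are Hopf algebras. A single cocycle identity, satisfied both by the operations and by the relations, replaces the case analysis.

## Introduction

The Hopf algebra of planar binary trees of Loday and Ronco [LR] is a free dendriform algebra with a unit adjoined. In [L, Théorème 2.3] Loday showed that one still gets a connected Hopf algebra if one imposes only some linear combinations of the three dendriform relations, provided that their sum is among them. He then extended the result to operads with a coherent unit action [L, Théorème 3.3].

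Freeness produces the coproduct as soon as the tensor product of two augmented algebras is known to be an algebra of the same type. The work lies in this last point. The products $1\prec1$ and $1\succ1$ are left undefined, so the operations on a tensor product are defined by cases, and each relation is checked according to which arguments equal $1$. Ebrahimi-Fard and Guo [EG] organized this verification into seven cases, leading to five linear equations. Catoire [Ca] also proceeds by cases for tridendriform algebras. Foissy [F] treats the associativity of the tensor product for dendriform algebras, and the theorem has been extended to other operads by Holtkamp [H] and by Guo and Li [GL].

The aim of this paper is to remove the cases. We set $1\prec1=1\succ1=0$ and keep the unital product $\mu$ distinct from $\prec+\succ$. Each operation $f$ then acts on a tensor product by one formula,
$$\mu\otimes f+f\otimes e,$$
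where $e$ is given by the augmentation. The main observation is that *each dendriform relation acts by this same formula*. The formula is linear in $f$, so any combination of the relations that vanishes on both factors vanishes on their tensor product. The formula also gives the associativity of the tensor product in one line. That fact, needed for coassociativity, is stated without proof in [L].

The theorems, the tensor product structure and the final appeal to freeness are Loday's. Formulas of the above shape come from the cocycle of Connes and Kreimer [CK]. They were used by Moerdijk [M], and by van der Laan and Moerdijk [LM] for operations of any arity subject to no relation. The closest argument known to us is that of Guo, Xie and Zhang [GXZ], who show that $\mathrm{id}\otimes P+P\otimes e$ makes augmented Rota–Baxter algebras into a monoidal category. Our contribution is to bring Loday's partial operations, and above all their relations, into this form. No result of the papers cited is used in the proofs.

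In the first section we adjoin the unit. In the second we prove the identity for the relations and deduce the theorem for two operations. The third section gives the operadic theorem, and the fourth gives two further examples.

**Notation.** Vector spaces and tensor products are over a field $K$ of any characteristic.

## 1. Splitting of associativity and action of the unit

### 1.1. Definition

Fix a vector space $E$, an element $*\in E$, and two linear forms $\alpha,\beta$ on $E$ with $\alpha(*)=\beta(*)=1$. An *$E$-algebra* is a vector space $A$ with bilinear operations $x\circ y$ depending linearly on $\circ\in E$. No relation is assumed for the moment.

Put $A_+=K1\oplus A$. Let $\varepsilon:A_+\to K$ be the coefficient of $1$, and write $\bar x=x-\varepsilon(x)1$. We extend every operation to the whole of $A_+$ by
$$x\circ1=\alpha(\circ)\,\bar x,\qquad 1\circ x=\beta(\circ)\,\bar x\qquad(x\in A_+).\tag{†}$$
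Thus $1\circ1=0$, and all the operations take their values in $A$. This includes $*$. The *product* of $A_+$, written by juxtaposition, is
$$xy:=x*y+\varepsilon(x)\varepsilon(y)1 .$$
It is the usual product obtained by adjoining a unit to $(A,*)$. In particular $\varepsilon$ is multiplicative, and $A_+$ is associative when $(A,*)$ is.

We call $A_+$ an *augmented $E$-algebra*. If $A$ is an algebra of some type $\mathcal P$, we call $A_+$ an *augmented $\mathcal P$-algebra*. A *morphism* $A_+\to B_+$ is a morphism $A\to B$ extended by $1\mapsto1$. Equivalently, it is a linear map preserving $1$, $\varepsilon$ and the operations. It then preserves the product.

### 1.2. Example: the dendriform relations

Let $E$ have basis $\prec,\succ$, let $*={\prec}+{\succ}$, and choose $\alpha,\beta$ so that
$$x\prec1=\bar x=1\succ x,\qquad 1\prec x=0=x\succ1 .$$
Define three trilinear maps on $A_+$:
$$\begin{aligned}
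R_1(x,y,z)&=(x\prec y)\prec z-x\prec(yz),\\
R_2(x,y,z)&=(x\succ y)\prec z-x\succ(y\prec z),\\
R_3(x,y,z)&=(xy)\succ z-x\succ(y\succ z).
\end{aligned}$$
On $A$, where $xy=x*y$, these are the three dendriform relations, and their sum is the associator of $*$.

### 1.3. Lemma

*Each $R_i$ vanishes when one of its arguments is $1$. Hence a linear combination of the $R_i$ that vanishes on $A$ vanishes on $A_+$.*

*Proof.* Consider the operators $\ell_x(t)=x\succ t$ and $r_x(t)=t\prec x$ on $A_+$. They kill $1$ and take values in $A$. So they are unchanged by composition, on either side, with the projection $\ell_1=r_1:t\mapsto\bar t$. Now
$$R_1=(r_zr_y-r_{yz})(x),\qquad R_2=(r_z\ell_x-\ell_xr_z)(y),\qquad R_3=(\ell_{xy}-\ell_x\ell_y)(z).$$
Each operator in parentheses kills $1$, and is zero if either of its two variables is $1$. The second assertion follows by trilinearity. ∎

## 2. The Hopf structure of the free algebras

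Let $A$ and $B$ be $E$-algebras. For $a,a'\in A_+$, $b,b'\in B_+$ and $\circ\in E$, put
$$(a\otimes b)\circ(a'\otimes b'):=aa'\otimes(b\circ b')+(a\circ a')\otimes\varepsilon(bb')1.\tag{1}$$
If $b$ or $b'$ lies in $B$, only the first term remains. If $b=b'=1$, only the second remains. So (1) agrees with the two-case definition of [L, 2.1 and 3.2] wherever the latter applies.

With the notation $\mu(x,y)=xy$ and $e(x,y)=\varepsilon(xy)1$, formula (1) says that $\circ$ acts as $\mu\otimes{\circ}+{\circ}\otimes e$.

### 2.1. Proposition

*Formula (1) makes $A_+\otimes B_+$ an augmented $E$-algebra, with unit $1\otimes1$, augmentation $\varepsilon\otimes\varepsilon$ and componentwise product. This tensor product is functorial and associative, and $K=0_+$ is its unit object.*

*Proof.* Both terms of (1) are killed by $\varepsilon\otimes\varepsilon$. Condition (†) holds because
$$(a\otimes b)\circ(1\otimes1)=\alpha(\circ)\big(a\otimes\bar b+\bar a\otimes\varepsilon(b)1\big)=\alpha(\circ)\,\overline{a\otimes b},$$
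and likewise on the other side with $\beta$. Since $\mu=*+e$ in each factor, the product is
$$(\mu\otimes{*}+{*}\otimes e)+e\otimes e=\mu\otimes\mu .$$
Morphisms preserve $\circ$, $\mu$ and $e$, which gives functoriality. On a triple tensor product, both bracketings make $\circ$ act as
$$\mu\otimes\mu\otimes{\circ}\;+\;\mu\otimes{\circ}\otimes e\;+\;{\circ}\otimes e\otimes e .$$
Finally, on $K$ every $\circ$ is zero and $\mu=e$ is the multiplication of $K$, so $K\otimes A_+=A_+=A_+\otimes K$. ∎

### 2.2. Proposition (Cocycle identity)

*Suppose that $*$ is associative on $A$ and on $B$. Let $R(x,y,z)$ be a linear combination of monomials of the forms*
$$(xy)\circ z,\qquad x\circ(yz),\qquad (x\bullet y)\circ z\ \text{ with }\beta(\circ)=0,\qquad x\circ(y\bullet z)\ \text{ with }\alpha(\circ)=0,$$
*where $\circ,\bullet\in E$. Then, on $A_+\otimes B_+$,*
$$R(a\otimes b,\,a'\otimes b',\,a''\otimes b'')=aa'a''\otimes R(b,b',b'')+R(a,a',a'')\otimes\varepsilon(bb'b'')1.\tag{2}$$
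*In particular (2) holds for every linear combination of $R_1,R_2,R_3$.*

*Proof.* By linearity we may assume that $R$ is a monomial. For the first two forms, (2) is just (1), since the product is componentwise. For the third, (1) gives
$$\begin{aligned}
&\big(aa'\otimes(b\bullet b')+(a\bullet a')\otimes\varepsilon(bb')1\big)\circ(a''\otimes b'')\\
&\qquad=aa'a''\otimes\big((b\bullet b')\circ b''\big)+\big((a\bullet a')\circ a''\big)\otimes\varepsilon(bb'b'')1,
\end{aligned}$$
because the two cross terms contain $\varepsilon(b\bullet b')=0$ and $1\circ b''=0$ respectively. The fourth form is the mirror image, with cross terms containing $\varepsilon(b'\bullet b'')=0$ and $b\circ1=0$.

The last assertion holds because $\beta(\prec)=\alpha(\succ)=0$. ∎

### 2.3. Connected Hopf algebras

Following [L], we call a bialgebra $H$ *connected* if it is the union of the subspaces $F_0=K1$ and
$$F_n=\{x\in H\mid \Delta x-x\otimes1-1\otimes x\in F_{n-1}\otimes F_{n-1}\},\qquad n\ge1 .$$

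### 2.4. Theorem (Loday)

*Let $\mathcal P$ be a type of algebras with two operations $\prec,\succ$, defined by linear combinations of $R_1,R_2,R_3$, among which is $R_1+R_2+R_3$. For every vector space $V$, the augmented free algebra $H=\mathcal P(V)_+$ is a connected Hopf algebra, naturally in $V$. Its coproduct is the unique morphism of augmented $\mathcal P$-algebras $\Delta:H\to H\otimes H$ such that $\Delta v=v\otimes1+1\otimes v$ for $v\in V$.*

*Proof.* (a) *Coherence.* Let $A$ and $B$ be $\mathcal P$-algebras and let $R$ be a defining relation. By Lemma 1.3, $R$ vanishes on $A_+$ and on $B_+$. By (2), it vanishes on $A_+\otimes B_+$. So $A_+\otimes B_+$ is an augmented $\mathcal P$-algebra.

(b) *The coproduct.* Since $H\otimes H$ is an augmented $\mathcal P$-algebra and $\mathcal P(V)$ is free, $\Delta$ exists and is unique. Being a morphism, it preserves the unit and the product. The map $\varepsilon:H\to K$ is a morphism too. By Proposition 2.1, the two sides of each equation
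$$(\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta,\qquad(\varepsilon\otimes\mathrm{id})\Delta=\mathrm{id},\qquad(\mathrm{id}\otimes\varepsilon)\Delta=\mathrm{id}$$
are morphisms from $H$ to one and the same augmented algebra. They agree on $V$, hence everywhere. Naturality in $V$ follows in the same way.

(c) *The antipode.* Since $*$ is associative, $H$ is now a bialgebra. Grade it by the number of factors from $V$, with $H_0=K1$. The operations (1) are homogeneous, so $\Delta$ preserves the degree. The counit identities then give, for $x\in H_n$ with $n\geq1$,
$$\Delta x-x\otimes1-1\otimes x\in\bigoplus_{0<i<n}H_i\otimes H_{n-i}.$$
By induction $H_0\oplus\dots\oplus H_n\subset F_n$, so $H$ is connected. The map $\eta:x\mapsto-\bar x$ kills $H_0$, so its $k$-th convolution power vanishes on $H_n$ for $k>n$. The sum of these powers over $k\geq0$ is the convolution inverse of $\mathrm{id}=\varepsilon(\cdot)1-\eta$, that is, an antipode. ∎

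### 2.5. Remark

In Sweedler's notation, (1) and the counit identity give
$$\Delta(x\circ y)=\sum x_{(1)}y_{(1)}\otimes(x_{(2)}\circ y_{(2)})+(x\circ y)\otimes1 .$$
This is the cocycle equation of [CK] in two variables, as in [LM]. Identity (2) is its counterpart in three variables, whence the name of Proposition 2.2.

## 3. Operads and Hopf algebras

### 3.1. Coherent unit actions

Let $\mathcal P$ be a binary quadratic non-symmetric operad, and let $E$ be its space of binary operations. A *unit action* is a pair of linear forms $\alpha,\beta$ on $E$. Loday's tensor product also involves a distinguished operation $*$ for which $1$ is a unit, so we are in the setting of 1.1. There is *splitting of associativity* when $*$ is associative. We do not require this, so as to include examples such as the magmatic algebras of [L, 4.7].

The action is *coherent* if, for all $\mathcal P$-algebras $A$ and $B$, the operations (1) make
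$$\ker(\varepsilon\otimes\varepsilon)=(A\otimes K1)\oplus(K1\otimes B)\oplus(A\otimes B)$$
a $\mathcal P$-algebra. On this subspace the operations are those of [L, 3.2], so this is Loday's notion of coherence.

### 3.2. Theorem (Loday)

*For any coherent unit action on $\mathcal P$, the augmented free algebra $H=\mathcal P(V)_+$ has a natural coassociative and counital coproduct which is a morphism of augmented $\mathcal P$-algebras. If there is splitting of associativity, $H$ is a connected Hopf algebra.*

*Proof.* The conclusion of step (a) in 2.4 is now the hypothesis. Step (b) uses only freeness and Proposition 2.1, which was proved for arbitrary $E$ and without associativity. It therefore gives the coproduct. If $*$ is associative, step (c) applies unchanged. ∎

## 4. Examples

Step (a) gives a test for coherence. Suppose that $*$ is associative. A relation passes to tensor products as soon as it has the form described in Proposition 2.2 and vanishes whenever an argument is $1$. We apply this to two cases whose coherence is asserted in [L, 4.2 and 4.4]. In both, $1$ acts on $\prec$ and $\succ$ as in 1.2.

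### 4.1. Pre-dendriform algebras

Here $E$ has basis $\prec,\succ,*$, and the relations are $R_1,R_2,R_3$ and the associativity of $*$. The proof of Lemma 1.3 did not use the equality $*={\prec}+{\succ}$, so the $R_i$ pass the test. Associativity is preserved because the product is componentwise. Hence the action is coherent.

### 4.2. Tridendriform algebras

Here $E$ has basis $\prec,\succ,\cdot\,$, the operation $*$ is their sum, and $\alpha(\cdot)=\beta(\cdot)=0$. The relations are $R_1,R_2,R_3$ and
$$\begin{gathered}
(x\succ y)\cdot z-x\succ(y\cdot z),\qquad (x\prec y)\cdot z-x\cdot(y\succ z),\\
(x\cdot y)\prec z-x\cdot(y\prec z),\qquad (x\cdot y)\cdot z-x\cdot(y\cdot z).
\end{gathered}$$
The sum of the seven is the associator of $*$, and all have the required form. Lemma 1.3 handles the $R_i$. Among the four others, setting $x=1$ in the first, $y=1$ in the second or $z=1$ in the third makes the two monomials equal. Every other substitution of $1$ kills both monomials. Hence the action is coherent.

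By Theorem 3.2, the augmented free algebras of both types are connected Hopf algebras.
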